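# Optimal rigidity for extremal rational functions and resonant ellipsoidal billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragović and Radnović proved a uniqueness theorem for solutions of the generalized Pell equation on $d$ intervals, and deduced the uniqueness of caustics of certain resonant billiard trajectories. Their theorem prescribes all winding numbers and a special pattern of endpoints. We remove both restrictions. A solution has $2d$ endpoints and one datum in each of its $d-1$ gaps, and we prove that *any* $2d$ of these $3d-1$ data determine it. The same holds for the real frequencies of an arbitrary system of intervals. Both results follow from a sharp global alternation theorem.

## 1. Setting and results

### 1.1 Configurations

Throughout, $d\ge2$ and
$$E=\bigcup_{k=1}^d[a_k,b_k],\qquad a_1<b_1<\dots<a_d<b_d,\qquad T(z)=\prod_{k=1}^d(z-a_k)(z-b_k).$$
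The intervals $[a_k,b_k]$ are the *bands*, and $J_k=(b_k,a_{k+1})$, $1\le k<d$, are the *gaps*. We treat two cases together.

**Equilibrium case.** A *configuration* is a set $E$. The *datum* of gap $k$ is the frequency
$$D_k=f_k=\mu_E([a_1,b_k]),$$
where $\mu_E$ is the equilibrium measure. In this case we put $m=1$ and $P=S=1$.

**Pell case.** Fix an integer $m\ge1$ and a real polynomial $P$. A *configuration* is a set $E$ on which $P>0$, together with real polynomials satisfying
$$A^2-TB^2=S^2P$$
and the following conditions of Krein, Levin and Nudelman.

* $S$ is monic, of some degree $g$. Its zeros are simple and lie in the gaps, at most one in each gap.
* $A$ and $B$ have degrees $m+g$ and $m+g-d$ and positive leading coefficients. Their zeros are simple and lie in the interiors of the bands. Band $k$ contains $n_k\ge1$ zeros of $A$ and $n_k-1$ zeros of $B$, strictly interlacing.

For $P=1$, the quotient $A/S$ is, up to normalization, the extremal rational function studied in [KLN, DR2]. We call the zeros of $S$ *poles*. Let $\zeta_k$ be the pole in $J_k$, with $\zeta_k=+\infty$ if there is none. The datum of gap $k$ is
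$$D_k=(h_k,\zeta_k),\qquad h_k=n_1+\dots+n_k-\#\{j<k:\zeta_j<\infty\}.$$
We order these pairs lexicographically. When we compare two configurations, $m$ and $P$ are the same, but $g$ and the $n_k$ may differ.

In either case a configuration has $3d-1$ data:
$$a_1;\quad b_1,D_1,a_2;\quad b_2,D_2,a_3;\quad\dots;\quad b_{d-1},D_{d-1},a_d;\quad b_d.\tag{1}$$
Data of two configurations are always compared at the same place in this list.

### 1.2 Previous results

* Krein, Levin and Nudelman treated the case where all $2d$ endpoints are given. For $P=1$ and $m\ge d$, each $E$ carries a unique Pell configuration ([KLN, Theorem 5.15], as stated in [DR2, Theorem 3.10]).
* Peherstorfer and Schiefermayr [PS, Theorem 2.12] treated $P=S=1$. A configuration is determined by all the $n_k$, one whole band, and one endpoint of every other band.
* Dragović and Radnović [DR1] proved that all $d-1$ frequencies of a billiard in a given ellipsoid determine its caustics, once their types are fixed. This corresponds to the same pattern of prescribed endpoints.
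* The strongest result I know of for rational functions is [DR2, Theorem 2.3]. Two configurations with $P=1$ and the same $m$ and $g$ coincide if:
  1. they share $g+1$ whole bands;
  2. they share an endpoint of every other band;
  3. all the $n_k$ agree;
  4. the rational functions have equal norms;
  5. the poles occupy the same gaps.

  Its billiard consequence is [DR2, Theorem 3.18].

Deformations preserving all periods are studied in [AG, DS1, DS2]. The fact that the frequency map has full rank is classical; see [B, T].

### 1.3 New results

Given two configurations, the second marked by stars, put
$$\sigma(c)=\operatorname{sgn}(c-c^*)\quad\text{for an endpoint }c.$$
Put $\sigma(D_k)=1,0,-1$ according as $D_k^*>D_k$, $D_k^*=D_k$ or $D_k^*<D_k$. Write these signs in the order (1), and multiply the entries of $b_k$, $D_k$ and $a_{k+1}$ by $(-1)^k$. In particular, $a_1$ gets the factor $1$ and $b_d$ gets $(-1)^d$. We call the result the *comparison list*. Sign changes in a list are counted after deleting zeros.

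**Theorem 1 (alternation).** *In both cases, the comparison list of two distinct configurations has at least $d-1$ sign changes.*

The configurations need not be close, and their corresponding bands need not meet. A list with $d-1$ sign changes has at least $d$ nonzero entries, so we obtain:

**Corollary 2 (rigidity).** *Any $2d$ of the data (1) determine a configuration. That is, for every $0\le r\le d-1$, it is determined by any $r$ gap data and any $2d-r$ endpoints.*

To recover [DR2, Theorem 2.3], take $r=d-1-g$. Hypotheses 3 and 5 imply that the data of the $r$ gaps without poles agree. Hypotheses 1 and 2 supply $d+g+1=2d-r$ endpoints. Corollary 2 improves that theorem in the following ways.

* The $d+g+1$ common endpoints may be chosen arbitrarily. For $g=0$ this also extends [PS, Theorem 2.12].
* Only $r$ winding numbers $h_k$ are needed. Nothing is assumed about the other gaps, the degree of $S^*$, or the norms.
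* Poles can replace endpoints. Under hypotheses 3 and 5, any $d+g+1$ of the $2d+g$ endpoints and poles suffice.
* The weight $P$ is arbitrary.

For the billiard application, consider the ellipsoid $\sum x_i^2/\alpha_i=1$ in $\mathbb R^d$, with distinct $\alpha_i>0$. Take a trajectory with distinct nondegenerate caustics $\sum x_i^2/(\alpha_i-\gamma_j)=1$, where $\gamma_1<\dots<\gamma_{d-1}$. Let $\beta=(\beta_1<\dots<\beta_{2d-1})$ be the ordered list of all the $\alpha_i$ and $\gamma_j$. Let $E(\beta)$ have endpoints
$$0<1/\beta_{2d-1}<\dots<1/\beta_1.$$

In the terminology of [DR2], the frequencies of the trajectory are the $f_k$ of $E(\beta)$, and its *resonance* is the number of rational $f_k$. For $m\ge d$, take the Pell configuration on $E(\beta)$ with $P=1$. The sums $n_1+\dots+n_k$ are the *adjoint winding numbers* of a path with $m$ bounces. The set of gaps containing poles is its *adjoint type*.

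The endpoint $0$ is common to all the sets $E(\beta)$, so Corollary 2 gives the following.

**Corollary 3 (billiards).** *Suppose that $\beta$ and $\beta^*$ differ in at most $r$ places, where $r\le d-1$. Then $\beta=\beta^*$ if either*

*(a) some $r$ of their frequencies agree, or*

*(b) for some $m\ge d$, some $r$ of their Pell gap data agree.*

Part (b) strengthens [DR2, Theorem 3.18], where the ellipsoid, all adjoint winding numbers and the adjoint type are given. As in the proof there, a prescribed parameter is prescribed together with its place in $\beta$. Part (a) gives uniqueness for resonance itself, rather than adjoint resonance: the $r$ rational frequencies of a trajectory of resonance $r$ determine any $r$ missing parameters. In both parts the unknowns may be any mixture of semi-axes and caustics.

These results are optimal at every configuration, in the following sense.

**Theorem 4 (sharpness).** *Let $\varepsilon\in\{-1,0,1\}^{3d-1}$ have at least $d-1$ sign changes.*

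*(a) In the equilibrium case, every $E$ has arbitrarily close sets $E^*$ with comparison list $\varepsilon$. Moreover, every minor, of every order, of the Jacobian of $(f_1,\dots,f_{d-1})$ with respect to the $2d$ endpoints is nonzero.*

*(b) Take any Pell configuration with $P=1$, and suppose that $\varepsilon$ vanishes at the data of its gaps without poles. Then there are arbitrarily close configurations with comparison list $\varepsilon$, the same $n_k$, and poles in the same gaps.*

Thus $d+g$ common endpoints and poles never suffice, even under hypotheses 3 and 5. Also, by Corollary 2 and part (a), any $r$ frequencies and any $2d-r$ endpoints form a global real-analytic coordinate system on the space of sets $E$. We do not determine the ranges of these coordinate systems.

Section 6 shows that global rigidity fails if the poles are allowed to be double.

The proofs in [PS, DR2] count real zeros of the difference of two extremal functions on nested bands. We instead apply the argument principle to the difference of two complex Green potentials. In the equilibrium case these are the comb maps of Marchenko and Ostrovskii [MO]. The comparison is in the spirit of the fixed-point index method of He and Schramm [HS].

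## 2. The potentials

Let $\mathbb H$ be the upper half-plane. Values on $\mathbb R$ are boundary values from $\mathbb H$. Choose $\sqrt T$ holomorphic off $E$ and asymptotic to $z^d$.

Represent each gap datum by a function on all of $\mathbb R$:
$$\theta_k(t)=f_k\qquad\text{or}\qquad\theta_k(t)=h_k-\mathbf 1_{\{t>\zeta_k\}}.$$
Then $D_k^*\ge D_k$ if and only if $\theta_k^*\ge\theta_k$ everywhere.

**Lemma 5.** *Each configuration has a holomorphic function $\Theta$ on $\mathbb H$ which determines it and has these properties.*

*(a) Near each $c\in\mathbb R$, the function $\Theta(z)+\kappa\log(z-c)$ is holomorphic in $\sqrt{z-c}$, where $\kappa=1$ at a pole and $\kappa=0$ elsewhere. The function $\Theta-m\log z$ is holomorphic at $\infty$.*

*(b) On $\mathbb R$ we have $\operatorname{Re}\Theta\ge\frac12\log|P|$, with equality on $E$.*

*(c) On $\mathbb R$, away from the poles, $\operatorname{Im}\Theta=\pi(m-\theta)$. Here $\theta=0$ on $(-\infty,a_1]$, $\theta=\theta_k$ on $J_k$, and $\theta=m$ on $[b_d,\infty)$. The function $\theta$ is continuous at every point of $E$ and strictly increasing on each band.*

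*Proof.* In the equilibrium case take
$$\Theta(z)=\int\log(z-t)\,d\mu_E(t)-\log\operatorname{cap}E.$$
The assertions are standard: $\operatorname{Re}\Theta$ is the Green function, $\theta$ is the distribution function of $\mu_E$, and $\Theta'$ is a polynomial divided by $\sqrt T$. See [S, Chapter 5].

In the Pell case put $w=B\sqrt T/A$. By interlacing, the bounded harmonic function $\arg w$ on $\mathbb H$ has boundary values $0$ off $E$ and $\pm\pi/2$ on the bands, apart from finitely many points. Hence $\operatorname{Re}w>0$ off $E$.

Put $Y=A+B\sqrt T$. Then $|Y|>|A-B\sqrt T|$ off $E$, with equality on $E$. The Pell equation gives $|Y|^2\ge|S^2P|$, with equality exactly on $E$. In particular $Y$ has no zeros on $\mathbb H\cup\mathbb R$. Let $\Theta=\log(Y/S)$, chosen real on $(b_d,\infty)$. This gives (a) and (b).

The function $\operatorname{Re}\Theta-\frac12\log|P|$ vanishes on each band and is positive above it. By Hopf's lemma and the Cauchy–Riemann equations, $\arg Y$ is strictly decreasing along the band. On the band $\operatorname{Re}Y=A$, and $Y$ is real at its ends. So $\arg Y$ decreases by exactly $\pi n_k$ along band $k$. On a gap $\arg Y$ is constant, and $\theta$ drops by $1$ at a pole. This proves (c).

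Finally, $\theta$ determines $E$ and $S$, and then $Y$ determines $A$ and $B$. ∎

In both cases the sequences $\theta(a_k)$ and $\theta(b_k)$ are nondecreasing. In the Pell case this holds because $\theta$ gains at least $1$ on each band and loses at most $1$ on each gap. Therefore
$$0\le\theta\le m,\qquad\theta\le\theta_k\ \text{ on }(-\infty,a_{k+1}],\qquad\theta\ge\theta_k\ \text{ on }[b_k,\infty).\tag{2}$$
In the Pell case we also have
$$\ell\in\mathbb Z,\quad\theta(t)>\ell\quad\Longrightarrow\quad\theta\ge\ell\ \text{ on }[t,\infty).\tag{3}$$
Indeed, by (2), every jump at or after $t$ starts from an integer $h_j\ge\theta(t)>\ell$, and so ends at $h_j-1\ge\ell$. Between jumps $\theta$ is nondecreasing.

Now fix two distinct configurations and put
$$F=\Theta-\Theta^*=U+i\pi V.$$
Then $F\not\equiv0$, $F$ is holomorphic at $\infty$, and $V=\theta^*-\theta$ on $\mathbb R$.

We work on the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$, oriented by increasing $t$. Add an *outer gap* $J_d$, the open arc from $b_d$ through $\infty$ to $a_{d+1}:=a_1$. By convention, $D_d=D_d^*$.

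**Lemma 6.** *The following hold, for $1\le k\le d$.*

*(a) $U\le0$ on $E$ and $U\ge0$ on $E^*$.*

*(b) $V$ is strictly increasing on intervals in $E^*\setminus E$, and strictly decreasing on intervals in $E\setminus E^*$. It does not vanish identically on any nondegenerate interval in $E\cup E^*$.*

*(c) Along $J_k$, a positive value of $V$ is never followed by a negative value. Along $J_k^*$, a negative value is never followed by a positive value.*

*(d) Suppose $D_k^*\ge D_k$ and $V(t)<0$. If $t\in J_k$, then $b_k<t<b_k^*$. If $t\in J_k^*$, then $a_{k+1}<t<a_{k+1}^*$.*

*(e) Suppose $D_k^*\le D_k$ and $V(t)>0$. If $t\in J_k^*$, then $b_k^*<t<b_k$. If $t\in J_k$, then $a_{k+1}^*<t<a_{k+1}$.*

*Proof.* Part (a) and the monotonicity in (b) follow from Lemma 5. If $V$ vanished on an interval in $E\cap E^*$, then so would $F$, forcing $F\equiv0$.

For (c), it suffices by symmetry to treat $J_k$. Let $k<d$. In the equilibrium case $V$ is nondecreasing on $J_k$. In the Pell case, suppose $t\in J_k$ and $V(t)>0$. Apply (3) to $\theta^*$ with the integer $\ell=\theta(t)$. For later $t'\in J_k$ this gives $\theta^*(t')\ge\ell\ge\theta(t')$. For $k=d$, (2) gives $V\le0$ on $(b_d,\infty)$ and $V\ge0$ on $(-\infty,a_1)$.

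For (d) with $k<d$, use (2). If $t\in J_k$ and $t\ge b_k^*$, then
$$\theta^*(t)\ge\theta_k^*(t)\ge\theta_k(t)=\theta(t).$$
If $t\in J_k^*$ and $t\le a_{k+1}$, then
$$\theta(t)\le\theta_k(t)\le\theta_k^*(t)=\theta^*(t).$$
Both contradict $V(t)<0$. For $k=d$, the inequality $V(t)<0$ implies $\theta(t)>0$ and $\theta^*(t)<m$. Hence $a_1<t<b_d^*$, which gives both assertions.

Part (e) is (d) with the configurations exchanged. ∎

## 3. Contacts and their indices

By Lemma 5(a), on a small punctured one-sided neighbourhood of any point of $\widehat{\mathbb R}$, the function $V$ is either identically zero or of one strict sign. Hence the set
$$\{t\in\widehat{\mathbb R}:V(t-)V(t+)\le0\}$$
has finitely many components, each a point or a closed arc. Call them *contacts*. One of them contains $\infty$. By Lemma 6(b), none contains a nondegenerate interval of $E\cup E^*$.

Again by Lemma 5(a), $F$ has no zeros in a thin collar of $\widehat{\mathbb R}$ inside $\mathbb H$. Continue $\varphi=\pi^{-1}\arg F$ along this collar. It has one-sided boundary limits everywhere, and
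$$\varphi(t+)-\varphi(t-)=-\nu(t).\tag{4}$$
Here $\nu(t)\in\{\frac12,1,\frac32,\dots\}$ is the order of vanishing if $F(t)=0$, and $\nu(t)=0$ otherwise. In particular $\varphi$ has no jump at a logarithmic singularity, because there $U\to\pm\infty$ while $V$ stays bounded.

On an open arc between consecutive contacts, $V$ has one strict sign. The same is true at nearby points of $\mathbb H$, because $V$ is a bounded harmonic function. So $n<\varphi<n+1$ at those points, for some integer $n$.

If this integer changes from $n$ to $n'$ across a contact $Z$, define the *index* of $Z$ to be $\iota(Z)=n'-n$. The sum of the indices is the total increment of $\varphi$ around the collar. By the argument principle,
$$\sum_Z\iota(Z)=2\,\#\{\text{zeros of }F\text{ in }\mathbb H\}\ge0,\tag{5}$$
where zeros are counted with multiplicity.

**Lemma 7.** *Let $Z$ be a contact.*

*(a) $\iota(Z)$ is odd exactly when $V$ has opposite signs on the two sides of $Z$.*

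*(b) $\iota(Z)\le1$. If $F$ vanishes somewhere on $Z$, then $\iota(Z)\le0$.*

*(c) If $\iota(Z)=1$, there are two possibilities. Either $Z$ lies in some $J_k$ and $V$ passes from negative to positive, or $Z$ lies in some $J_k^*$ and $V$ passes from positive to negative.*

*(d) If the points just before and just after $Z$ lie in $E\cap E^*$, then $\iota(Z)\le-1$.*

*Proof.* Part (a) is immediate from the definition.

Write $Z=[z_1,z_2]$. In the interior of $Z$ the function $F$ is real, so $\varphi$ changes along $Z$ only by the jumps (4). Thus
$$n'\le\varphi(z_2+)=\varphi(z_1-)-\sum_{t\in Z}\nu(t)\le n+1-\sum_{t\in Z}\nu(t).$$
Since the index is an integer, this proves (b).

If $\iota(Z)=1$, then $F$ has no zeros on $Z$, and $\varphi=n+1$ there. If $n+1$ is even, then $U\in(0,+\infty]$ on $Z$, and $V$ passes from negative to positive. By Lemma 6(a), $Z$ misses $E$, so it lies in some $J_k$. The odd case is symmetric. This proves (c).

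In (d), $F$ is purely imaginary on both sides of $Z$. Therefore $\varphi(z_1-)=n+\frac12$ and $\varphi(z_2+)=n'+\frac12$, so that $\iota(Z)=-\sum_{t\in Z}\nu(t)$. Also $z_1\in E\cap E^*$, where $V$ is continuous, so $F(z_1)=0$. The index is thus a negative integer. ∎

## 4. Proof of Theorem 1

### Step 1. Reduction to a counting inequality

Replace the zeros of the comparison list by $\pm1$ without increasing its number of sign changes. Remove the factors $(-1)^k$. We obtain signs $s(a_k),s(b_k),s(D_k)\in\{\pm1\}$ which agree with $\sigma$ wherever $\sigma\ne0$.

For every $k$ with $D_k=D_k^*$, including $k=d$, now set
$$s(D_k)=\begin{cases}s(b_k),&b_k\ne b_k^*,\\ s(a_{k+1}),&b_k=b_k^*.\end{cases}$$
Making an entry equal to a neighbour does not increase the number of sign changes. Our choice has the following property.

> $(*)$ If $D_k=D_k^*$ and exactly one endpoint $c$ of $J_k$ differs from its starred counterpart, then $s(D_k)=s(c)$.

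Give gap $k$, for $1\le k\le d$, a *left mark* if $s(b_k)\ne s(D_k)$, and a *right mark* if $s(D_k)\ne s(a_{k+1})$. Let $W$ be the total number of marks. The outer gap has at most one.

Call band $k$ *nested* if $s(a_k)\ne s(b_k)$. In that case one of $[a_k,b_k]$ and $[a_k^*,b_k^*]$ contains the other. Let $N$ be the number of nested bands.

The completed comparison list has one sign change for each mark of a bounded gap, and one for each band that is not nested. So it has at least $(W-1)+(d-N)$ sign changes. It suffices to prove $N\le W$.

Let $N_+$ be the number of contacts of index $1$. Let $N_-$ be the sum of $|\iota(Z)|$ over the contacts of negative index. By (5) and Lemma 7(b), $N_+\ge N_-$. It therefore suffices to show
$$N+N_+\le W+N_-.\tag{6}$$

We will assign each contact of index $1$ to a mark, and each nested band to a mark or to a contact of negative index. Each mark will be used at most once, and each negative contact $Z$ at most $|\iota(Z)|$ times.

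We use two symmetries. Exchanging the configurations replaces $F$ by $-F$. Reflecting both of them, and $P$, in the origin replaces $F(z)$ by $\overline{F(-\bar z)}$ and interchanges left and right. Each symmetry reverses all the signs $s$, and preserves indices and property $(*)$.

### Step 2. Contacts of index 1

By Lemmas 7(c) and 6(c), for each $k$ there are at most two such contacts to consider. There is at most one *ascending* contact in $J_k$, and at most one *descending* contact in $J_k^*$.

Suppose $s(D_k)=+1$, so that $D_k^*\ge D_k$.

* Just before an ascending contact in $J_k$ there is a point $t\in J_k$ with $V(t)<0$. Lemma 6(d) gives $b_k<t<b_k^*$, so $s(b_k)=-1$. Assign the contact to the left mark of gap $k$.
* Just after a descending contact in $J_k^*$ there is a point $t\in J_k^*$ with $V(t)<0$. Lemma 6(d) gives $a_{k+1}<a_{k+1}^*$, so $s(a_{k+1})=-1$. Assign the contact to the right mark of gap $k$.

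If $s(D_k)=-1$, use Lemma 6(e) in the same way. It assigns the descending contact to the left mark and the ascending contact to the right mark. These rules respect both symmetries and use each mark at most once.

### Step 3. Nested bands

Let band $k$ be nested, and let $I=[a_k,b_k]\cap[a_k^*,b_k^*]$ be the smaller of the two intervals.

Suppose first that $V$ vanishes at an interior point of $I$. This point is a contact, and its index is at most $-1$ by Lemma 7(d). Assign the band to it. Different bands have disjoint intervals $I$, so they use different points.

Otherwise $V$ has a constant sign in the interior of $I$. This sign is opposite to $s(c)$ for exactly one $c\in\{a_k,b_k\}$. By the symmetries we may assume
$$c=b_k,\qquad s(b_k)=-1,\qquad V>0\ \text{ in the interior of }I.$$
Then $I=[a_k,b_k]\subset[a_k^*,b_k^*]$. The function $V$ is continuous at $b_k$, and $V(b_k)\ge0$. By Lemma 6(b), $V$ is positive on the part of $J_k$ that lies between $b_k$ and $b_k^*$:
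$$V>0\quad\text{on }J_k\cap(b_k,b_k^*).\tag{7}$$

**Case A: $s(D_k)=+1$.** Gap $k$ has a left mark. Step 2 uses this mark only if $V$ is negative somewhere on $J_k\cap(b_k,b_k^*)$, which (7) excludes. Assign band $k$ to this mark.

Under this rule and its symmetric versions, the left mark of gap $k$ can receive only band $k$. The right mark can receive only band $k+1$, with band indices read modulo $d$. So no mark is used twice.

**Case B: $s(D_k)=-1$.** Now $D_k^*\le D_k$. By Lemma 6(e), a point $t\in J_k$ with $V(t)>0$ must lie in $(a_{k+1}^*,a_{k+1})$. Points just to the right of $b_k$ do not lie there. For $k<d$ this is because $b_k\le b_k^*<a_{k+1}^*$, and for $k=d$ it is because $b_d>a_1$.

Hence $V\le0$ just to the right of $b_k$. By (7) we get $b_k=b_k^*$, and by continuity $V(b_k)=0$. Just to the right of $b_k$ both $\theta$ and $\theta^*$ are constant, so $V$ vanishes there.

Thus $b_k$ is the initial point of a nondegenerate contact $Z=[b_k,z]$. By Lemma 6(b), $Z$ lies in the closure of the smaller of the gaps $J_k$ and $J_k^*$. Assign band $k$ to $Z$. We claim that
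$$\iota(Z)\le\begin{cases}-1,&\text{if }V<0\text{ just after }z,\\ -2,&\text{if }V>0\text{ just after }z.\end{cases}\tag{8}$$

The first inequality follows from $F(b_k)=0$ and Lemma 7(a),(b).

For the second, suppose $V>0$ just after $z$. Since $D_k^*\le D_k$, we have $V\le0$ on $J_k\cap J_k^*$. So $z$ is the terminal point of the smaller gap. There are three possibilities.

* If $a_{k+1}<a_{k+1}^*$, then $z=a_{k+1}$. After $z$ the function $\theta$ increases strictly, while $\theta^*$ is nonincreasing near $z$. So $V<0$ just after $z$, a contradiction.
* If $a_{k+1}^*<a_{k+1}$, then $s(a_{k+1})=+1$ and $V=0$ on $J_k^*$. For $k<d$ this gives $h_k^*=h_k$, and either $\zeta_k^*=\zeta_k$ or $\zeta_k^*=+\infty$. In the equilibrium case it gives $f_k^*=f_k$. Hence $D_k^*\ge D_k$, and so $D_k^*=D_k$. For $k=d$ this equality holds by convention. Now $(*)$ gives $s(D_k)=+1$, a contradiction.
* If $a_{k+1}=a_{k+1}^*$, then Lemma 7(d) gives $\iota(Z)\le-1$. The index is even by Lemma 7(a), so $\iota(Z)\le-2$.

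This proves (8).

It remains to check that $Z$ is not used too often. The only other band that can be assigned to $Z$ is band $k+1$, through the reflected version of Case B at its left endpoint. If this happens, then $z=a_{k+1}=a_{k+1}^*$ and $s(a_{k+1})=s(D_k)=-1$. Moreover, the sign of $V$ just after $z$ is then opposite to $s(a_{k+1})$, so it is positive. By (8), $\iota(Z)\le-2$, and $Z$ can receive both bands.

This completes the assignment. It proves (6), and hence Theorem 1. ∎

## 5. Proof of Theorem 4

We use a variational formula of the classical Hadamard–Rauch type, which we derive with its signs. Let $\omega(z,\cdot)$ denote harmonic measure for the complement of $E$ in the sphere.

**The variational formula.** For a real polynomial $p$ of degree at most $d-2$, the function
$$u(z)=u_1+\operatorname{Re}\int_{a_1}^z\frac{p(x)\,dx}{\sqrt{T(x)}}$$
is bounded and harmonic off $E$. It has a constant value $u_k$ on band $k$, and
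$$u_{k+1}-u_k=(-1)^{d-k}\int_{J_k}\frac{p(x)\,dx}{\sqrt{|T(x)|}}.$$
A nonzero $p$ cannot have a zero in each of the $d-1$ bounded gaps. So the map $p\mapsto(u_{k+1}-u_k)_{k<d}$ is bijective. In particular, the harmonic measures of the bands are real analytic in $z$ and the endpoints.

Fix the values $u_k$, and let $\dot u$ be the derivative of $u$ with respect to an endpoint $c$. Write $k(c)=k$ if $c=b_k$ or $c=a_{k+1}$, with $k(a_1)=0$.

The function $\dot u$ is harmonic off $E$ and vanishes on $E\setminus\{c\}$. Near $c$, the function $u$ is a constant plus $\operatorname{Re}\big(\sqrt{z-c}\,H(z,c)\big)$, with $H$ analytic. Therefore
$$\dot u(z)=-\operatorname{Re}\frac{p(z)}{\sqrt{T(z)}}+O(|z-c|^{1/2}).$$
By the maximum principle, $\dot u\equiv0$ if $p(c)=0$. Otherwise $\dot u$ has the strict sign of $-(-1)^{d-k(c)}p(c)$ everywhere off $E$. Since $\dot u(z)$ is linear in $p$, it equals $-(-1)^{d-k(c)}p(c)$ times a positive number independent of $p$.

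For a set $E$ with $g$ marked points $\zeta$ in distinct bounded gaps, put
$$M_k=m\,\omega(\infty,E\cap[a_1,b_k])+\sum_\zeta\omega(\zeta,E\cap[a_1,b_k]).$$
In the equilibrium case there are no marked points and $M_k=f_k$. Summation by parts gives
$$m\,u(\infty)+\sum_\zeta u(\zeta)=(m+g)u_d-\sum_{k<d}M_k(u_{k+1}-u_k).$$
Differentiate with the $u_k$ fixed. For all $p$ we obtain
$$-\sum_c(-1)^{k(c)}K_c\,p(c)\,dc+\sum_{\zeta_k<\infty}\frac{(-1)^kp(\zeta_k)}{\sqrt{|T(\zeta_k)|}}\,d\zeta_k+\sum_{k<d}(-1)^k\left(\int_{J_k}\frac{p\,dx}{\sqrt{|T|}}\right)dM_k=0,\tag{9}$$
where the constants $K_c>0$ do not depend on $p$.

**Pell configurations as a level set.** Let $P=1$. We claim that the configurations with prescribed $n_k$ and poles in prescribed gaps are exactly the solutions of
$$M_k=n_1+\dots+n_k,\qquad k<d.\tag{10}$$

Let $G_E$ be the Green function, and put $G=mG_E(\cdot,\infty)+\sum_\zeta G_E(\cdot,\zeta)$. The harmonic conjugate of $G$ decreases along band $k$ by $\pi(M_k-M_{k-1})$, where $M_0=0$. For a Pell configuration we have $\operatorname{Re}\Theta=G$, so (10) holds.

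Conversely, suppose (10) holds. Let $\Theta$ be the analytic completion of $G$ that is real on $(b_d,\infty)$. Then $e^\Theta$ is single valued off $E$. Its boundary values on the two sides of a band are reciprocal, and it equals $\pm1$ at the endpoints. Hence
$$A=S\cosh\Theta,\qquad B=S\sinh\Theta/\sqrt T$$
are real polynomials of degrees $m+g$ and $m+g-d$, and they solve the Pell equation. Monotonicity of $\operatorname{Im}\Theta$ on the bands gives the required interlacing zeros. This proves the claim.

**The tangent spaces.** In the equilibrium case, regard the configurations as the graph of the frequency map in $\mathbb R^{3d-1}$. In the Pell case, regard them as the level set (10) in the space of endpoints and poles.

Let $\xi_i$ be the variations of the coordinates, ordered and signed as in the comparison list. Then (9), with $dM_k=0$ in the Pell case, has the form
$$\sum_i\xi_iL_i=0.\tag{11}$$
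Each $L_i$ is a functional on the polynomials of degree at most $d-2$. It integrates against a nonzero positive measure carried by a point or an open gap. These carriers are disjoint and ordered.

If $L_i(p)=0$, then $p$ has a zero in the carrier of $L_i$. Hence any $d-1$ of the $L_i$ are linearly independent. Any $d$ of them therefore satisfy a relation, unique up to scale, with no zero coefficient.

The coefficients of this relation alternate in sign. To see this, choose two consecutive functionals among the $d$, and a nonzero $p$ annihilated by the other $d-2$. All zeros of $p$ lie in the carriers of those others. So $p$ has the same strict sign on the two chosen carriers, and the two coefficients have opposite signs.

It follows from (9) and this independence that both sets of configurations are smooth manifolds of codimension $d-1$, with tangent space (11).

**Conclusion.** Suppose an $r\times r$ minor of the frequency Jacobian vanished. Then a nonzero variation of $r$ endpoints would leave $r$ frequencies stationary. This would give a nonzero solution of (11) with at most $r+(d-1-r)=d-1$ nonzero entries, which is impossible.

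Finally, each nonzero entry of $\varepsilon$ belongs to an alternating sublist of length $d$. For each such sublist take the relation (11) with the same signs, and add these relations. We obtain a tangent vector with sign list exactly $\varepsilon$.

Freeze the coordinates at which $\varepsilon$ vanishes. At least $d$ coordinates remain free, so this coordinate slice meets the manifold transversally. Our vector is therefore tangent to a curve in the intersection. Nearby points of that curve, in the forward direction, have comparison list $\varepsilon$. ∎

## 6. Rigidity fails for double poles

Formula (9) remains valid if the marked points carry arbitrary positive weights, so *local* rigidity persists for poles of any fixed orders. The global theorem uses the simplicity of the poles, through (2) and (3). This hypothesis cannot be dropped.

**Proposition 8.** *There are two distinct solutions of $A^2-TB^2=S^2$ on $d=5$ bands with the following properties. Both have interlacing zeros, with $(n_k)=(1,1,3,1,1)$. In both, $S$ has degree $4$, with one double zero in gap $2$ and one in gap $3$. They share bands $1,2,4,5$.*

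These solutions differ only in two endpoints and two pole positions, that is, in only $d-1$ data.

*Proof.* Put
$$S=(z-8)^2(z-18)^2,\qquad\psi=\frac{(z-17)^3}{S},\qquad\rho(z)=-\frac{\psi(z)}{\psi(-z)}.$$
Then
$$\rho(17)=0,\qquad\rho(18)=+\infty,\qquad\rho(24)=\frac{67228}{68921}<1,\qquad\rho(z)=1+\frac2z+O(z^{-2}).$$
So the equation $\rho=1$ has roots $y_0\in(17,18)$, $y_1\in(18,24)$ and $y_2>24$. The numerator of $\rho-1$ is an even polynomial of degree $6$, so these roots are simple.

For $j=1,2$, take $p_j$ near $y_j$ and $q_j$ near $-y_j$. Let $Q$ be the quartic with these four roots and with $Q(17)=S(17)$. Put $w=z-17$, let $L$ be the polynomial $(Q-S)/w$, and define
$$\Phi_\eta=w^3-3\eta^2w+(w^2-\eta^2)^2\,\frac LS.$$
Then $\Phi_0=Q\psi$.

Let $X_j$ and $\widetilde X_j$ be the local inverses of $\Phi_\eta$ with values near $y_j$ and $-y_j$ respectively. Set $H_j(v)=X_j(v)+\widetilde X_j(-v)$ and $\delta=2\eta^3$. Consider the four equations
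$$\frac{H_j(\delta)+H_j(-\delta)}2=0,\qquad\frac{H_j(\delta)-H_j(-\delta)}{2\delta}=0,\qquad j=1,2.\tag{12}$$
They extend analytically to $\eta=0$, where they become
$$p_j+q_j=0,\qquad\frac1{\Phi_0'(p_j)}-\frac1{\Phi_0'(q_j)}=0.$$
When the first two hold, $Q$ is even, and the last two read $(1-\rho(p_j))/\Phi_0'(p_j)=0$. Since $y_1$ and $y_2$ are simple roots, the Jacobian in $(p_1,p_2,q_1,q_2)$ is invertible at $(y_1,y_2,-y_1,-y_2)$. The implicit function theorem solves (12) for small $\eta>0$.

Let $R=\Phi_\eta/\delta=A/S$, a rational function of degree at most $7$. It maps four small intervals near $\pm y_1$ and $\pm y_2$ bijectively onto $[-1,1]$. By (12), the union of these intervals is symmetric about $0$. Also
$$R(17+\eta x)=\tfrac12(x^3-3x)+\eta\,(x^2-1)^2\,\frac{L}{2S}(17+\eta x).$$
So $R$ has the exact critical values $\mp1$ at $17\pm\eta$, and a fifth interval, near $17$, covers $[-1,1]$ three times.

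This accounts for all seven preimages of each point of $[-1,1]$. Hence $A^2-S^2=TB^2$, where $T$ vanishes at the ten endpoints and $B$ vanishes at $17\pm\eta$. The zeros interlace as required.

The function $R^*(z)=-R(-z)$ has the same four outer bands. Its middle band is near $-17$, and its double poles are $-18$ and $-8$. So $R$ and $R^*$ have all the stated properties. ∎
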